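# LOGARITHMIC FORMS AND THE SPLITTING OF POISSON STRUCTURES ON PROJECTIVE MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $X$ be a smooth complex projective variety of dimension $n$. A *Poisson structure* on $X$ is a bivector $\sigma\in H^0(X,\wedge^2T_X)$ whose bracket satisfies the Jacobi identity. We regard $\sigma$ as a skew map $\Omega^1_X\to T_X$, and 2-forms as skew maps in the other direction. A reduced divisor $D$ is *Poisson* if all local Hamiltonian vector fields are tangent to it. The main example is the complement of the open leaf of a generically symplectic structure.

Druel [Dr] classified the Poisson threefolds with finitely many zeros. In each of his families, the symplectic form of the leaves comes from a holomorphic 2-form on $X$. Druel, Pereira, Pym and Touzet [DPPT1] showed, in every dimension, that suitable holomorphic 2-forms split a regular summand off $\sigma$. Their method gives nothing on a rationally connected manifold, which has no such forms.

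The natural substitute is the space $L^2(U)$ of logarithmic 2-forms on $U=X\setminus D$, defined on any normal crossings compactification. The splitting argument requires $\tau\sigma\tau$ to be closed for $\tau\in L^2(U)$. This form has logarithmic poles at the general points of $D$, which implies closedness when $(X,D)$ is log canonical. For other divisors such a condition does not suffice. For instance, $(2x\,dy-3y\,dx)/(y^2-x^3)$ has logarithmic poles along the smooth part of a cuspidal cubic in $\mathbb P^2$ and is not closed.

We prove the splitting with no assumption on the singularities of $D$, or on the order to which $\sigma$ degenerates along it. Put $\mathcal T=T_X(-\log D)$. For $\tau\in L^2(U)$, the endomorphism $\sigma\tau$ of $\mathcal T$ has constant eigenvalues. The *logarithmic rank* of $(\sigma,D)$ is the largest number of nonzero eigenvalues, counted with multiplicity, as $\tau$ varies.

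**Theorem 0.1** *Let $(X,\sigma)$ be a projective Poisson manifold and $D$ any reduced Poisson divisor. There are decompositions*
$$\mathcal T=\mathcal T_1\oplus\mathcal T_2,\qquad \sigma=\sigma_1+\sigma_2$$
*with the following properties.*

*(1) Each $\mathcal T_i$ is involutive, and $\sigma_i$ is a holomorphic Poisson structure on $X$ tangent to $\mathcal T_i$. On $U$, the structure $\sigma$ is locally the product of $\sigma_1$ and $\sigma_2$.*

*(2) The bivector $\sigma_1$ is nondegenerate on $\mathcal T_1$. Its inverse, extended by zero on $\mathcal T_2$, belongs to $L^2(U)$.*

*(3) The endomorphism $\sigma_2\tau$ is nilpotent for every $\tau\in L^2(U)$.*

*In every such decomposition, the rank of $\mathcal T_1$ is the logarithmic rank. The sheaves $\mathcal T_1$ and $\mathcal T_2$ are unique up to isomorphism.*

When $\sigma$ is generically symplectic, $\sigma_2$ vanishes exactly when its anticanonical divisor is log canonical (Theorem 4.1). The splitting is often a product decomposition of $X$ itself.

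**Theorem 0.2** *Suppose moreover that $X$ is rationally connected. Suppose that no component of the normalization of $D$ carries a nonzero vector field which is locally Hamiltonian at its general point. Then*
$$(X,\sigma)\cong(X_1,\sigma_1)\times(X_2,\sigma_2),\qquad U=U_1\times U_2.$$
*Here $\sigma_1$ is generically symplectic, with open leaf $U_1$ and log canonical anticanonical divisor, and $(\sigma_2,X_2\setminus U_2)$ has logarithmic rank zero.*

These results fall short of the main open problem of the subject, Bondal's conjecture on degeneracy loci (see [DPPT2]), which is not settled here. Nor do we claim that the foliations of Theorem 0.1 have algebraic leaves.

Paragraph 1 introduces a relative minimal model of $(X,D)$. The main step is in paragraph 2: $\sigma$ lifts to that model without poles. The proof combines the negativity of exceptional divisors with the semipositivity theorem of Campana and Păun. Paragraph 3 deduces Theorem 0.1, following the method of subcalibrations of [DPPT1], a notion due to Frejlich and Mărcuț. Paragraphs 4 and 5 treat the generically symplectic and the rationally connected cases.

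## §1 Properties

We keep the notation above. An open subset is *big* if its complement has codimension at least two. Logarithmic tensor sheaves on a normal pair are the reflexive extensions of the usual bundles on the normal crossings locus.

Let $(\tilde X,\tilde D)$ be a smooth projective compactification of $U$ with simple normal crossings boundary. Put $L^p(U)=H^0(\tilde X,\Omega^p_{\tilde X}(\log\tilde D))$. By [De, §3.2], this space is independent of the compactification and functorial in $U$, and its elements are closed.

**Lemma 1.1** *The bivector $\sigma$ is a section of $\wedge^2\mathcal T$. For $\tau\in L^2(U)$, the composite $\sigma\tau$ is an endomorphism of $\mathcal T$ with constant characteristic polynomial.*

*Proof.* Near a smooth point of $D$, choose coordinates with $D=\{x_1=0\}$. Each $\{x_1,x_j\}$ is divisible by $x_1$, which gives the first assertion. The form $\tau$ has logarithmic poles at the general points of $D$, so $\sigma\tau$ preserves $\mathcal T$. The coefficients of its characteristic polynomial are regular on a big open subset of $X$, hence constant. ∎

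We use the following known results.

**(A)** The pair $(X,D)$ has a log canonical model over $X$ [OX, Thm. 1.1], and that model has a crepant $\mathbb Q$-factorial dlt modification [KK, Thm. 3.1]. Composing them gives a projective birational morphism $f:Y\to X$ with $Y$ $\mathbb Q$-factorial. If $B$ is the sum of $f_*^{-1}D$ and all exceptional prime divisors, then $(Y,B)$ is dlt and $K_Y+B$ is $f$-nef.

**(B)** Let $(Y,B)$ be a projective dlt pair with $B$ reduced. Every section of $\Omega_Y^p(\log B)$ extends to a log resolution, with at most logarithmic poles over $B$ [GKKP, Thm. 1.5]. Every $\mathbb Q$-Cartier reflexive subsheaf of rank one of $\Omega^p_Y(\log B)$ has Kodaira dimension at most $p$ [GKKP, Thm. 7.2].

**(C)** Let $E$ be a component of $B$. Then $E$ is normal, and $(K_Y+B)|_E=K_E+\Delta_E$ with $(E,\Delta_E)$ log canonical. Along a big open subset $E^\circ\subset E$, the pair has analytic charts $V\subset\mathbb C^n$, with $E=\{x_1=0\}$, of one of the following kinds [Ko, §§16–17].

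- $Y=V$ and $B=\{x_1=0\}$. Here $\Delta_E=0$.
- $Y=V$ and $B=\{x_1x_2=0\}$. Here $\Delta_E=\{x_2=0\}$.
- $Y=V/\mu_l$ and $B=E$, where $\mu_l$ acts faithfully on each of $x_1,x_2$ and trivially on the other coordinates. Here $z=x_2^l$ is a coordinate on $E$, and $\Delta_E=(1-1/l)\{z=0\}$.

**(D)** Let $W$ be a smooth projective variety and $\Delta$ a $\mathbb Q$-divisor with simple normal crossings support and coefficients in $[0,1]$. Let $\pi:W'\to W$ be an adapted Kawamata cover. The orbifold cotangent bundle $\pi^*\Omega^1(W,\Delta)$ is locally generated by the forms $dz_i/z_i^{\delta_i}$, where $\delta_i$ is the coefficient of $\{z_i=0\}$ in $\Delta$. If $K_W+\Delta$ is pseudoeffective, then
$$c_1(Q)\cdot\pi^*\alpha\ge0$$
for every torsion-free quotient $Q$ of a tensor power of this bundle and every movable curve class $\alpha$ on $W$ [CP, Thm. 1.3].

Fix $f:(Y,B)\to(X,D)$ as in (A).

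**Proposition 1.2** *The morphism $f$ identifies $Y\setminus B$ with $U$, and*
$$L^p(U)=H^0(Y,\Omega_Y^p(\log B)).$$

*Proof.* Over $U$ we have $K_Y+B=f^*K_X+\sum(a_i+1)E_i$, where the $E_i$ are the exceptional divisors. Since $U$ is smooth, each $a_i$ is positive. The sum is therefore effective, exceptional and $f$-nef, so it is zero by the negativity lemma [KM, Lemma 3.39].

The exceptional locus of a birational morphism to a smooth variety has pure codimension one. Hence $f$ is an isomorphism over $U$. As $D$ is Cartier, $f^{-1}(D)=B$.

A form in $L^p(U)$ has logarithmic poles along $B$, because $\tilde X$ may be chosen to dominate $Y$. The opposite inclusion is (B). ∎

## §2 Lifting to the minimal model

**Lemma 2.1** *Let $P\ne0$ be an effective $f$-exceptional divisor, and let $H$ be very ample on $Y$. There is a component $E$ of $P$ with the following property. If $W$ is a general fibre of the Stein factorization of $f|_E$, then $\dim W\ge1$ and*
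$$P\cdot W\cdot H^{\dim W-1}<0.$$

*Proof.* Put $d=\dim f(\operatorname{Supp}P)\le n-2$, and let $A$ be very ample on $X$. Intersect $d$ general members of $|f^*A|$ with $n-d-2$ general members of $|H|$. This gives a normal surface $S$ on which $f^*A$ is nef and big.

The divisor $P|_S$ is effective, nonzero and orthogonal to $f^*A$. The Hodge index theorem gives $(P|_S)^2<0$. Thus some component $E$ of $P$ satisfies
$$P\cdot E\cdot(f^*A)^d\cdot H^{n-d-2}<0.$$
In particular $\dim f(E)=d$. The cycle $E\cdot(f^*A)^d$ is numerically a positive multiple of $W$, and $\dim W=n-d-1$. ∎

**Proposition 2.2** *Every global section $\xi$ of $\mathcal T^{\otimes k}$ lifts to a global section of $T_Y(-\log B)^{\otimes k}$.*

*Proof.* View $\xi$ as a rational section of the latter sheaf, and let $P$ be its divisor of poles. This divisor is exceptional. Suppose that $P\ne0$, and take $E$ and $W$ from Lemma 2.1. Put $d=\dim f(E)$ and $\Delta=\Delta_E|_W$.

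*Step 1: the orbifold structure on $W$.* Since $W$ is a general fibre, $(W,\Delta)$ is log canonical. Moreover $K_W+\Delta=(K_Y+B)|_W$ is nef.

The set $W^\circ=W\cap E^\circ$ is big in $W$. By generic smoothness it is smooth and transverse to $\operatorname{Supp}\Delta_E$, and its conormal bundle in $E$ is trivial of rank $d$.

Choose a log resolution $\mu:\tilde W\to W$ that is an isomorphism over $W^\circ$. Let $\tilde\Delta$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. The divisor $K_{\tilde W}+\tilde\Delta$ is the sum of $\mu^*(K_W+\Delta)$ and an effective divisor, so it is pseudoeffective. Let $\pi:W'\to\tilde W$ be an adapted cover, and put
$$\mathcal G=\pi^*\Omega^1(\tilde W,\tilde\Delta),\qquad W'^\circ=\pi^{-1}(W^\circ).$$

*Step 2: the logarithmic cotangent bundle along $W$.* The map $W'^\circ\to Y$ lifts locally to the charts $V$ of (C). For the third kind of chart, this holds because $z$ has an $l$-th root on $W'$.

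Pull back $\Omega^1_V(\log B)$ and $\mathcal O_V(P)$ by these lifts. Two lifts differ by an element of $\mu_l$. The pull-backs therefore glue to a vector bundle $\mathcal E$ and a line bundle $\mathcal P$ on $W'^\circ$. When $NP$ is Cartier, $\mathcal P^{\otimes N}$ is the pull-back of $\mathcal O_Y(NP)$.

The residue along $E$ gives an exact sequence
$$0\to\mathcal E'\to\mathcal E\to\mathcal O\to0.$$
In a chart, $\mathcal E'$ is the pull-back of the cotangent bundle of $\{x_1=0\}$, with logarithmic poles along the other component of $B$ if there is one. Restriction of forms to the fibre gives a second exact sequence
$$0\to\mathcal O^{\oplus d}\to\mathcal E'\to\mathcal G|_{W'^\circ}\to0.$$
For the third kind of chart, the identification of the quotient follows from $dz/z^{1-1/l}=l\,dx_2$.

Consequently $\mathcal E^{\otimes k}$ has a filtration whose successive quotients are tensor powers $\mathcal G^{\otimes j}$, with $0\le j\le k$.

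*Step 3: the leading term of $\xi$.* The charts are étale in codimension one. Hence $\xi$ is a regular section of $T_V(-\log B)^{\otimes k}\otimes\mathcal O_V(P)$ on each of them. By the definition of $P$, this section does not vanish identically on $E$, nor therefore on the general fibre $W$.

We obtain a nonzero map $\mathcal E^{\otimes k}\to\mathcal P$. Taking the first step of the filtration on which it is nonzero gives a nonzero map
$$\mathcal G^{\otimes j}|_{W'^\circ}\longrightarrow\mathcal P.$$
This map is algebraic at the generic point. It determines a torsion-free quotient $Q$ of $\mathcal G^{\otimes j}$, of rank one on $W'$, which embeds in $\mathcal P$ over $W'^\circ$.

Let $C\subset W$ be a general complete intersection curve of members of $|H|$, with $C=W$ if $W$ is a curve. Then $C$ lies in $W^\circ$ and defines a movable class on $\tilde W$. Lemma 2.1 gives
$$c_1(Q)\cdot\pi^*C\ \le\ \deg\mathcal P|_{\pi^{-1}(C)}\ =\ (\deg\pi)\,P\cdot C\ <\ 0.$$
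For $j=0$ this is absurd, since $Q=\mathcal O$. For $j>0$ it contradicts (D). Thus $P=0$. ∎

**Corollary 2.3** *The bivector $\sigma$ is a section of $\wedge^2T_Y(-\log B)$. Every differential form obtained from $\sigma$ and elements of $L^\bullet(U)$ by tensor products, contractions and linear combinations belongs to $L^\bullet(U)$. In particular it is closed.*

*Proof.* The first assertion follows from Lemma 1.1 and Proposition 2.2. The contractions can then be performed on $(Y,B)$, and Proposition 1.2 applies. ∎

The next statement extends the bound $\kappa(X)\le1$ of [Dr, Cor. 1.4] to complements of arbitrary Poisson divisors.

**Corollary 2.4** *If $\sigma$ has generic rank $2m$, the logarithmic Kodaira dimension of $U$ is at most $n-2m$.*

*Proof.* Contraction with $\sigma^m$ embeds $\mathcal O_Y(K_Y+B)$ in $\Omega^{n-2m}_Y(\log B)$. By (B), $\kappa(K_Y+B)\le n-2m$. Every logarithmic pluricanonical form on $U$ is a section of a multiple of $K_Y+B$. ∎

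## §3 The splitting

Call $\varepsilon\in L^2(U)$ *idempotent* if $\varepsilon\sigma\varepsilon=\varepsilon$. Then $e=\sigma\varepsilon$ is a projector of $\mathcal T$, with transpose $e^*=\varepsilon\sigma$. Since $\varepsilon=\varepsilon e$, the maps $\varepsilon$ and $e$ have the same kernel at every point of $U$.

**Lemma 3.1** *Let $\tau\in L^2(U)$, and suppose that $N=\sigma\tau$ has $s$ nonzero eigenvalues, counted with multiplicity. Then there is an idempotent of rank $s$ of the form $\tau\,q(N)$, with $q$ a polynomial.*

*Proof.* Let $e$ be the projector onto the sum of the generalized eigenspaces of the nonzero eigenvalues. The characteristic polynomial of $N$ is constant, so $e=Nq_0(N)$ for some $q_0\in\mathbb C[t]$.

Put $\varepsilon=\tau q_0(N)e$. Each $\tau(\sigma\tau)^i$ is skew, so Corollary 2.3 gives $\varepsilon\in L^2(U)$. Moreover $\sigma\varepsilon=e^2=e$ and $\varepsilon e=\varepsilon$. ∎

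The next proposition is the splitting attached to a subcalibration in [DPPT1]. We include a proof by Weinstein's argument [We].

**Proposition 3.2** *Let $\varepsilon$ be idempotent and $e=\sigma\varepsilon$. Then*
$$\mathcal T_1=\operatorname{Im}e,\qquad\mathcal T_2=\operatorname{Ker}e,\qquad\sigma_1=\sigma\varepsilon\sigma,\qquad\sigma_2=\sigma-\sigma_1$$
*satisfy (1) and (2) of Theorem 0.1.*

*Proof.* The $\sigma_i$ are sections of $\wedge^2\mathcal T$, hence holomorphic on $X$. We have $\sigma_1=e\sigma e^*$, $\sigma_2=(1-e)\sigma(1-e^*)$ and $\sigma_1\varepsilon=e$. This proves (2) and the tangency assertions.

The remaining assertions can be checked on $U$. There $\varepsilon$ is closed and has constant rank. Locally it is thus the pull-back of a symplectic form under a submersion $p$ with vertical bundle $\mathcal T_2$.

Let $a$ be a function pulled back by $p$, and write $da=\varepsilon(v)$ with $v\in\mathcal T_1$. Then $\sigma(da)=e(v)=v$. So the Hamiltonian field of $a$ lies in $\mathcal T_1$, and $p$ is a Poisson map.

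Pull back Darboux coordinates $a_i,b_i$ from the base. Their Hamiltonian fields commute and span $\mathcal T_1$. Complete them to a coordinate system by common first integrals $c_j$ of these fields. By the Jacobi identity, the functions $\{c_j,c_k\}$ are again first integrals. Therefore
$$\sigma=\sum_i\partial_{a_i}\wedge\partial_{b_i}+\sum_{j<k}\varphi_{jk}(c)\,\partial_{c_j}\wedge\partial_{c_k}.$$
In these coordinates $\mathcal T_1=\langle\partial_{a_i},\partial_{b_i}\rangle$ and $\mathcal T_2=\langle\partial_{c_j}\rangle$. The two sums are $\sigma_1$ and $\sigma_2$. ∎

**Proposition 3.3** *If $\varepsilon$ has maximal rank among idempotents, then (3) also holds.*

*Proof.* Let $\tau\in L^2(U)$. By Corollary 2.3, the form $\tau'=(1-e^*)\tau(1-e)$ belongs to $L^2(U)$.

Suppose that $\sigma\tau'$ is not nilpotent. Lemma 3.1 gives a nonzero idempotent $\varepsilon'=\tau'q(\sigma\tau')$. It satisfies $\varepsilon'\sigma\varepsilon=\varepsilon'e=0$, and by transposition $\varepsilon\sigma\varepsilon'=0$. Then $\varepsilon+\varepsilon'$ is an idempotent of larger rank, a contradiction.

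So $\sigma\tau'=\sigma_2\tau(1-e)$ is nilpotent. Since $(1-e)\sigma_2=\sigma_2$, we have
$$(\sigma_2\tau)^{i+1}=(\sigma\tau')^i\sigma_2\tau,$$
and $\sigma_2\tau$ is nilpotent. ∎

**Proposition 3.4** *For any decomposition satisfying (1), (2) and (3), and any $\tau\in L^2(U)$,*
$$\det(1+t\sigma\tau)=\det(1+t\sigma_1\tau).$$
*The rank of $\mathcal T_1$ is the logarithmic rank, and the $\mathcal T_i$ are unique up to isomorphism.*

*Proof.* Let $\varepsilon$ be the form given by (2). It is idempotent and $\sigma_1=\sigma\varepsilon\sigma$.

For all but finitely many $t$, the inverse of $1+t\sigma_1\tau$ exists and is a polynomial in $\sigma_1\tau$. By Corollary 2.3, the form $\tau_t=\tau(1+t\sigma_1\tau)^{-1}$ then belongs to $L^2(U)$. We have
$$1+t\sigma\tau=(1+t\sigma_2\tau_t)(1+t\sigma_1\tau).$$
The first factor is unipotent by (3), which proves the formula. Thus $\sigma\tau$ has at most $\operatorname{rk}\mathcal T_1$ nonzero eigenvalues, with equality for $\tau=\varepsilon$.

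Take a second decomposition, with form $\varepsilon'$ and projector $e'$. The formula for $\tau=\varepsilon'$ shows that $ee'=\sigma_1\varepsilon'$ has the same characteristic polynomial as $e'$. So $ee'$ is invertible on $\mathcal T_1$. Likewise $e'e$ is invertible on $\mathcal T'_1$. Hence $e':\mathcal T_1\to\mathcal T_1'$ is an isomorphism. It follows that $\mathcal T=\mathcal T_1\oplus\mathcal T_2'$, and so $\mathcal T_2'\cong\mathcal T_2$. ∎

Propositions 3.2, 3.3 and 3.4 prove Theorem 0.1.

## §4 Case where $\sigma$ is generically symplectic

Suppose that $n=2m$ and $\sigma^m\ne0$. Let $D$ be the support of the anticanonical divisor $\operatorname{div}(\sigma^m)$. It is Poisson, because Hamiltonian fields preserve $\sigma^m$. Let $\omega=\sigma^{-1}$ be the symplectic form on the open leaf $U$.

Theorem 0.1 writes $\omega=\omega_1+\omega_2$, where the $\omega_i$ are closed, their kernels are complementary, and $\omega_1$ is logarithmic. The next statement identifies the case $\omega_2=0$. Su [Su, Thm. 11.1] obtained log canonicity from the existence of a logarithmic pluricanonical form, a condition stronger than (d).

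**Theorem 4.1** *The following are equivalent:*

*(a) $\sigma_2=0$;*

*(b) $\omega\in L^2(U)$;*

*(c) the pair $(X,\operatorname{div}(\sigma^m))$ is log canonical;*

*(d) $K_{\tilde X}+\tilde D$ is pseudoeffective.*

*Proof.* Property (2) shows that (a) implies (b). If (b) holds, the logarithmic rank is $n$, which gives (a).

Choose $\tilde X$ dominating $Y$. Condition (c) says that $\omega^m$ has at most simple poles along $\tilde D$. Thus (b) implies (c), and (c) implies (d).

Assume (d). By push-forward, $K_Y+B$ is pseudoeffective. By Corollary 2.3, $\sigma^m$ is a nonzero section of $-(K_Y+B)$. Its divisor must therefore be zero, so $\sigma$ is nondegenerate on $T_Y(-\log B)$ in codimension one. Its inverse is a section of $\Omega^2_Y(\log B)$, and Proposition 1.2 gives (b). ∎

## §5 Case where $X$ is rationally connected

We return to a Poisson structure of any rank and to any Poisson divisor $D$. The hypothesis on $D$ in Theorem 0.2 will be denoted by $(*)$.

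**Lemma 5.1** *Assume $(*)$. For every $\tau\in L^2(U)$, the endomorphism $N=\sigma\tau$ extends to an endomorphism of $T_X$.*

*Proof.* Let $D_i$ be a component of $D$, with local equation $x_1$ at a general point. The restriction of $x_1\partial_{x_1}$ to $D_i$, as a section of $\mathcal T|_{D_i}$, does not depend on the coordinates. Let $v_i$ be the image of $N(x_1\partial_{x_1})$ in the tangent bundle of $D_i$. Up to sign,
$$v_i=\sigma|_{D_i}(\operatorname{Res}_{D_i}\tau).$$
The residue is closed, so $v_i$ is locally Hamiltonian.

Let $E\subset Y$ be the strict transform of $D_i$. By Corollary 2.3, $N$ is an endomorphism of $T_Y(-\log B)$. The same construction in the charts of (C) gives regular vector fields on $\{x_1=0\}$, invariant under $\mu_l$ in the third case. So $v_i$ is regular on $E^\circ$, and hence on the normal variety $E$. It descends along the birational morphism from $E$ to the normalization of $D_i$. By $(*)$, we have $v_i=0$.

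Thus $N(x_1\partial_{x_1})$ vanishes on $D_i$ as a section of $T_X$, which means that $N(\partial_{x_1})$ is regular. The fields $N(\partial_{x_j})$ with $j>1$ are regular because $N$ preserves $\mathcal T$. So $N$ preserves $T_X$ on a big open subset, and therefore on $X$. ∎

*Proof of Theorem 0.2.* Apply Lemma 5.1 to the idempotent $\varepsilon$ of Proposition 3.3. The projector $e$ gives a decomposition $T_X=T_1\oplus T_2$. Both summands are involutive, since they are so on $U$.

Höring proved that such a splitting on a rationally connected projective manifold comes from a product $X=X_1\times X_2$ [Hö, Thm. 1.4]. Each $\sigma_i$ is then pulled back from $X_i$. The structure $\sigma_1$ is generically symplectic on $X_1$. If $U_1$ denotes its open leaf, property (2) gives $U\subset U_1\times X_2$.

A component of $D$ that meets $U_1\times X_2$ is invariant under the Hamiltonian fields of functions on $U_1$. It is therefore pulled back from $X_2$. Hence $U=U_1\times U_2$ for an open subset $U_2\subset X_2$.

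Restricting $\varepsilon$ to a slice $U_1\times\{x\}$ shows that $\sigma_1^{-1}\in L^2(U_1)$. Theorem 4.1 gives log canonicity. Finally, applying (3) to forms pulled back from $U_2$ shows that the second factor has logarithmic rank zero. ∎

**Corollary 5.2** *Assume $(*)$.*

*(1) If $X$ is Fano of Picard number one, then either the logarithmic rank is zero, or $\sigma$ is generically symplectic with log canonical anticanonical divisor.*

*(2) If $X=\mathbb P^{2m}$ and $U$ is the open leaf of a generically symplectic structure, then either $L^2(U)=\mathbb C\,\omega$ and the anticanonical divisor is log canonical, or $H^2(U,\mathbb C)=0$.*

*Proof.* A variety of Picard number one is not a nontrivial product. This proves (1).

The tangent bundle of $\mathbb P^{2m}$ is simple. By Lemma 5.1, every $\sigma\tau$ is therefore a scalar, so $L^2(U)\subset\mathbb C\,\omega$. If equality holds, Theorem 4.1 applies.

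Otherwise $F^2H^2(U)=L^2(U)=0$. By Hodge symmetry, $H^2(U)$ is then pure of type $(1,1)$, and so it is spanned by classes of line bundles on $U$. These classes vanish because $\operatorname{Pic}(U)$ is finite. ∎

**Remark 5.3** Hypothesis $(*)$ cannot be dropped. The bivector
$$xy\,\partial_x\wedge\partial_y+\partial_u\wedge\partial_v$$
extends to a Poisson structure on $\mathbb P^4$ with open leaf $(\mathbb C^*)^2\times\mathbb C^2$. Its two terms are the structures $\sigma_1$ and $\sigma_2$ of Theorem 0.1, although $\mathbb P^4$ is not a product.
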